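\documentclass[12pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\def\vv{{\underline{v}}}
\def\ttt{{\underline{t}}}
\def\P{\mathbb P}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{examples}
{\smallskip\noindent{\bf Examples\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{remarks}
{\smallskip\noindent{\bf Remarks\/}.}{\smallskip\par}

\title{Poincar\'e series of collections of general space valuations
and points on a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The Poincar\'e series of a collection of plane valuations is known to be a
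product of binomials. On the ring $\OO_{\C^3,0}$, already the valuations
obtained by blowing up the origin and $n$ very general points of the
exceptional plane lead to the open problem of finding the dimensions of
linear systems of plane curves with $n$ multiple points. Here we show, for
$n=12$ and for all $n\ge 14$, that these dimensions are bounded by those of
explicit systems with \emph{more} points, all lying on a cubic. For $n=12$ the
comparison preserves the expected dimension. It yields infinitely many
Cremona orbits of terms of the Poincar\'e series and a fractal set, of
Hausdorff dimension greater than~$8$, of strictly nef rays of
self-intersection zero on which the canonical class is positive.
\end{abstract}

In \cite{CDGH} the Poincar\'e series of a finite collection of valuations on
$\OO_{\C^2,0}$ was written as a product over the components of a resolution.
No comparable formula is available for $\OO_{\C^3,0}$, even for valuations
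produced by two rounds of point blowing-ups (cf.\ \cite{CGL}). The series of
such a collection is built from the dimensions $h(d;m_1,\ldots,m_n)$ of the
spaces of ternary forms of degree $d$ with multiplicities at least $m_i$ at $n$
very general points. These dimensions are known for $n\le 9$. For $n\ge 10$
they are predicted by the Segre--Harbourne--Gimigliano--Hirschowitz (SHGH)
conjecture.

The classical method, which puts the points on a cubic, reaches the nef
classes with $\kappa=\sum m_i-3d\le 0$ (\cite{Nagata}, \cite{H85}). Much less
is known about the nef classes of self-intersection zero with $\kappa>0$.
Collisions of points give $8$-dimensional families of such rays for $n\ge13$
(\cite{CMR}). Further rays come from dihedral quotients (\cite{LU},
\cite{MMSZ}) and from the recent proof of Nagata's conjecture (\cite{OAI}, see
also \cite{Ito}, \cite{Tevelev}).

Here we show that the cubic can also be used when $\kappa>0$, at the price of
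new base points. For twelve points the statement is
\begin{equation}\label{intro}
h(d;m_1,\ldots,m_{12})\ \le\ h^D(d;m_1,\ldots,m_{12},\kappa+1)
\end{equation}
for each non-zero class. The right hand side refers to thirteen very general
points of a smooth cubic $D$ and is computable. Once the fixed multiple of $D$
is removed, both sides have the same expected dimension. In this way the
Cremona group of \emph{thirteen} points produces non-special systems,
irreducible curves and nef classes for \emph{twelve} points.

This falls short of the SHGH conjecture, and thus of a formula for the whole
series: the rays of self-intersection zero that we reach form a proper subset
of the predicted ones. The local computation in the proof of Theorem~1 is a
form of the differential Horace method of Alexander and Hirschowitz
\cite{AH}, with points moving at different speeds as in \'Evain's version
\cite{Evain} (see also \cite{Roe}). The new ingredients are a choice of speeds
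which makes the limit an isometry of Picard spaces, and a density argument
which separates the new points from the old ones.

\section{Poincar\'e series of several space valuations}

Let $v_0,\ldots,v_n$ be divisorial valuations on $\OO_{\C^3,0}$ centred at the
origin. For $\vv\in\Z^{n+1}$ and $I\subset I_0=\{0,\ldots,n\}$, let
$J^{+I}(\vv)$ be the ideal of the germs whose $i$-th value is at least the
$i$-th coordinate of $\vv$ for all $i$, with strict inequality for $i\in I$.

\begin{definition}
The Poincar\'e series of the collection is (see \cite{CDGH})
$$
P(\ttt)=\sum_{\vv\in\Z^{n+1}_{\ge0}}\Big(\sum_{I\subset I_0}(-1)^{\#I}
\dim J^{+I}(\vv)/J^{+I_0}(\vv)\Big)\,\ttt^{\,\vv}\,.
$$
\end{definition}

We consider the following collection. The valuation $v_0$ is the order at the
origin. For $i\ge1$, $v_i$ corresponds to the blowing-up of a point $p_i$ of
the exceptional plane $\P^2$, the points $p_1,\ldots,p_n$ being very general.
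We denote its Poincar\'e series by $P_n(\ttt)$.

Let $X_n$ be the blowing-up of $\P^2$ at these points. We write
$L=(d;m_1,\ldots,m_n)$ for the class $dH-\sum m_iE_i$; an exponent indicates a
repeated entry. Put
$$
h(L)=h^0(X_n,L),\qquad \kappa(L)=K\cdot L=\sum m_i-3d,\qquad
\chi(L)=1+\frac{L^2-\kappa(L)}2\,.
$$
One has $h(L)\ge\chi(L)$ if $d\ge0$.

\begin{proposition}\label{coef}
The coefficient of $t_0^d\,t_1^{d+m_1}\cdots t_n^{d+m_n}$ in $P_n(\ttt)$ is
$$
p(L)=\sum_{I\subset\{1,\ldots,n\}}(-1)^{\#I}\,h\Big(L-\sum_{i\in I}E_i\Big).
$$
\end{proposition}

\begin{proof}
For $i\ge 1$ the valuation $v_i$ is monomial, with weights $(1,2,2)$, in
suitable linear coordinates. Hence its value on a germ is the minimum of its
values on the homogeneous components, and $v_i(F)=d+\mult_{p_i}F$ for a form
$F$ of degree $d$. Thus, for $0\notin I$, the quotient
$J^{+I}(\vv)/J^{+(I\cup\{0\})}(\vv)$ is $H^0(X_n,L-\sum_{i\in I}E_i)$. It
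remains to group the terms $I$ and $I\cup\{0\}$.
\end{proof}

We call the set of classes $L$ with $p(L)\ne0$ the \emph{support} of $P_n$.

The Cremona (or Weyl) group $W_n$ is generated by the permutations of the
$E_i$ and by the reflection in $H-E_1-E_2-E_3$. It preserves the intersection
form, the functions $\kappa$ and $h$, and the nef cone of $X_n$. The elements
of the orbit $W_nE_n$ are called \emph{exceptional classes}. They are exactly
the classes of the $(-1)$-curves on $X_n$, and there are infinitely many of
them for $n\ge9$ (\cite{Nagata}).

\section{Points and valuations on a cubic}

Let $D=\{G=0\}\subset\P^2$ be a smooth cubic.

\begin{definition}
Points $p_1,\ldots,p_N\in D$ are \emph{independent} if their classes and the
class of $\OO_D(1)$ are linearly independent over $\Z$ in $\Pic D$.
\end{definition}

Very general points of $D$ are independent. Let $Y_N$ be the blowing-up of
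$\P^2$ at $N$ independent points. The strict transform of the cubic, again
denoted by $D$, is anticanonical. Independence means that the restriction
$\Pic Y_N\to\Pic D$ is injective. Put $h^D(M)=h^0(Y_N,M)$. We shall use the
following known facts (\cite{H85}, \cite{H97}).

{\bf I.} For each $w\in W_N$ the classes $wE_1,\ldots,wE_N$ are those of
disjoint $(-1)$-curves. Their contraction presents $Y_N$ again as the
blowing-up of a plane at independent points of a smooth cubic. (Independent
points contain no collinear triple, and the injectivity above does not depend
on the presentation.) Each $(-1)$-curve meets $D$ at one point, and by
injectivity different $(-1)$-curves meet $D$ at different points.

{\bf II.} An irreducible curve $C\ne D$ has $C\cdot D\ge1$. By adjunction,
either $C^2\ge0$ or $C$ is a $(-1)$-curve. Hence a real class $M$ with
$\kappa(M)\le 0$ is nef iff $M^2\ge0$, $M\cdot H\ge0$ and $M\cdot E\ge0$ for
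all exceptional classes $E$. In particular such a class is nef on $Y_N$ iff it
is nef on $X_N$.

{\bf III.} If $M$ is an integral nef class and $\kappa(M)<0$, then
$h^D(M)=\chi(M)$ (\cite[Theorem III.1]{H97}). If $M\ne0$ and $\kappa(M)\ge0$,
then $M|_D$ has no sections and $h^D(M)=h^D(M-D)$.

These facts allow one to compute $h^D(M)$ for any $M$ by removing fixed
curves. The result does not depend on the choice of the independent points.

For a point $z\in D\subset Y_N$ and a positive integer $q$, let $\nu_{z,q}$ be
the divisorial valuation obtained by $q$ successive blowing-ups over $z$, each
made at the point of the strict transform of $D$. If $(x,u)$ are local
coordinates at $z$ with $D=\{u=0\}$, it is the monomial valuation with
$\nu_{z,q}(x)=1$, $\nu_{z,q}(u)=q$. We apply it to sections of line bundles by
means of a local trivialization.

\section{Comparison with a collection on a cubic}

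Let $q_1,\ldots,q_j$ be positive integers such that
\begin{equation}\label{egypt}
\sum_{i=1}^j\Big(2+\frac1{q_i}\Big)=n-9\,,\qquad\mbox{and put}\quad
\sigma=\sum_{i=1}^j\Big(1+\frac1{q_i}\Big)=n-9-j\,.
\end{equation}
For $n=12$, $14$ and $16$ one can take $(1)$, $(2,2)$ and $(3,3,3)$
respectively. Appending an entry $1$ increases $n$ by $3$. Thus such integers
exist for $n=12$ and for all $n\ge14$.

\begin{theorem}\label{main}
Let $L\ne0$ be an integral class, let $a=\kappa(L)/\sigma$, and let
$z_1,\ldots,z_j$ be any distinct points of $D\subset Y_n$. Then
\begin{equation}\label{ineq}
h(L)\le\dim\big\{f\in H^0(Y_n,L):\ \nu_{z_i,q_i}(f)>(q_i+1)\,a
\ \mbox{ for } i=1,\ldots,j\big\}\,.
\end{equation}
\end{theorem}

\begin{proof}
Let $L=(d;m_1,\ldots,m_n)$. We may assume that $h(L)>0$. First we prove the
inequality for the points $z_i=E_i\cap D$, $i\le j$.

Near $p_i$, $i\le j$, choose analytic coordinates $(x,y)$ centred at $p_i$,
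where $y$ is a dehomogenization of $G$. Put $\tau_i=q_i/(q_i+1)$. Then
$$
0<\tau_i<1\,,\qquad \sum_{i=1}^j\frac1{\tau_i}=\sigma\,.
$$
Let $p_i(t)=(0,t^{\tau_i})$ for $i\le j$. The remaining $9+\sigma$ points do
not move: $p_i(t)=p_i$ for $i>j$. Let $A=\C\{t^{1/Q}\}$, where $Q$ is a common
denominator of the $\tau_i$.

The forms $F$ of degree $d$ over $A$ with multiplicity at least $m_i$ at
$p_i(t)$ for all $i$ constitute the kernel of a homomorphism of free
$A$-modules. This kernel is a direct summand, and by semicontinuity its rank
is at least $h(L)$. So the forms $F_0=F|_{t=0}$ fill a subspace of
$H^0(Y_n,L)$ of dimension at least $h(L)$. We shall show that they satisfy the
conditions in (\ref{ineq}).

Let $F\ne0$ be an element of the kernel. Write $F=\sum_s t^sF_s$ with
$s\in\frac1Q\Z_{\ge0}$. For $F_s\ne0$, write $F_s=G^{r_s}F'_s$ with $F_s'$ not
divisible by $G$, and put
$$
\omega=\min_s\,(r_s+s)\,.
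$$
Near a moving point $p_i$ write $F=\sum_k x^kf_k(y,t)$. We define the order of
a series in $y$, $t$ by giving the monomial $y^rt^s$ the weight $r+s$. Each
$f_k$ has order at least $\omega$. The multiplicity condition at $p_i(t)$ says
that
\begin{equation}\label{div}
f_k=(y-t^{\tau_i})^{m_i-k}\,g_k(y,t)\qquad\mbox{for }\ 0\le k<m_i\,,
\end{equation}
where $g_k$ is a power series in $y$ and $t^{1/Q}$. Since $\tau_i<1$, the part
of lowest weight of $y-t^{\tau_i}$ is $-t^{\tau_i}$.

We claim that
\begin{equation}\label{omega}
\omega>a\,.
\end{equation}
Choose $s$ with $r+s=\omega$, where $r=r_s$. Let $k_i$ be the order of zero of
$F'_s|_D$ at $p_i$. For $i>j$ the form $F_s$ has multiplicity at least $m_i$
at $p_i$, so that $k_i\ge m_i-r$. For $i\le j$ the monomial $y^rt^s$ occurs in
$f_{k_i}$, and it belongs to the part of lowest weight. If $k_i<m_i$, this
part is divisible by $t^{\tau_i(m_i-k_i)}$, by (\ref{div}). Therefore
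$k_i\ge m_i-s/\tau_i$; the same is obvious if $k_i\ge m_i$. B\'ezout's theorem
gives
$$
3(d-3r)\ \ge\ \sum_{i=1}^n k_i\ \ge\ \sum_{i=1}^n m_i-(9+\sigma)\,r-\sigma s\,,
$$
that is, $\sigma\omega\ge\kappa(L)$.

Suppose that equality holds. Then all the bounds for the $k_i$ are attained,
and the divisor of $F'_s|_D$ is $\sum k_ip_i$. Independence forces $d=3r$ and
$k_i=0$ for all $i$. Thus $m_i=r$ for $i>j$ and $m_i=s/\tau_i$ for $i\le j$.
If $r>0$, then $h(L)=0$: the only curve of degree $3r$ with nine very general
$r$-fold points is the $r$-fold cubic through them, and it misses a tenth
point. If $r=0$, then $d=0$, and $s>0$ because $L\ne0$; again $h(L)=0$. This
contradiction proves (\ref{omega}).

Now let $x^ky^\ell$ be a monomial of $F_0$ at a moving point $p_i$. If
$k<m_i$, the series $g_k$ has order at least $\omega-\tau_i(m_i-k)$. Putting
$t=0$ in (\ref{div}) we get
$$
\ell\ \ge\ (m_i-k)+\omega-\tau_i(m_i-k)\ =\ \omega+\frac{m_i-k}{q_i+1}\,.
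$$
If $k\ge m_i$, the same inequality follows from $\ell\ge\omega$. In both cases
\begin{equation}\label{mono}
k+(q_i+1)\,\ell-m_i\ \ge\ (q_i+1)\,\omega\ >\ (q_i+1)\,a\,.
\end{equation}
The functions $x$ and $u=y/x$ are coordinates on $Y_n$ at $z_i=E_i\cap D$, and
$D=\{u=0\}$. The section of $L$ given by $F_0$ is locally $x^{-m_i}F_0$. The
monomial $x^ky^\ell$ contributes $x^{k+\ell-m_i}u^\ell$ to it, and the value of
$\nu_{z_i,q_i}$ on the latter is the left hand side of (\ref{mono}). This
proves (\ref{ineq}) for the points $E_i\cap D$.

By the fact I, the argument applies to each of the presentations of $Y_n$ as a
blowing-up of the plane, and the numbers $h(L)$ and $\kappa(L)$ are the same
for all of them. So (\ref{ineq}) holds for all points of the set
$$
T=\{(wE_1\cap D,\ldots,wE_j\cap D):\ w\in W_n\}\subset D^j\,.
$$
The right hand side of (\ref{ineq}) is the dimension of the kernel of a map of
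vector bundles over the space of distinct points $z_1,\ldots,z_j$. Hence it is
upper semicontinuous, and it suffices to show that $T$ is Zariski dense.

For $i\le j$, consider the subgroup $W_9\subset W_n$ acting on $H$, $E_i$ and
$E_{n-7},\ldots,E_n$. It fixes the other classes among $E_1,\ldots,E_j$, and
the orbit of $E_i$ under it is infinite. By the fact I, the $i$-th coordinate
curve of $D^j$ through any point of $T$ contains infinitely many points of
$T$. So it lies in the closure $\overline T$. Let $Z$ be an irreducible
component of $\overline T$. The points of $T\cap Z$ which lie on no other
component are dense in $Z$, and all the coordinate curves through them lie in
$Z$. Therefore $Z$ contains all the coordinate curves through each of its
points, and $Z=D^j$.
\end{proof}

For $n=12$ one has $j=q_1=1$, $\sigma=2$, and (\ref{ineq}) is the inequality
(\ref{intro}).

Let $N=n+\sum q_i$. Define a linear map
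$\varphi:\Pic X_n\otimes\R\to\Pic X_N\otimes\R$ by
$$
\varphi(L)=\Big(d-3a;\ m_1-a,\ldots,m_n-a,\
\big(\tfrac a{q_1}\big)^{q_1},\ldots,\big(\tfrac a{q_j}\big)^{q_j}\Big),
\qquad a=\frac{\kappa(L)}\sigma
$$
(the exponents indicate repetitions). Since $n-9=\sigma+j$ and
$\sum1/q_i=\sigma-j$, one has
\begin{align*}
\kappa(\varphi(L))&=\sigma a-(\sigma+j)\,a+ja=0\,,\\
\varphi(L)^2&=L^2+2\sigma a^2-(\sigma+j)\,a^2-(\sigma-j)\,a^2=L^2\,.
\end{align*}
Thus $\varphi$ is an isometric embedding into the hyperplane $\{\kappa=0\}$.
On this hyperplane nefness is a numerical condition, by the fact II.

\begin{theorem}\label{nef}
Let $L$ be a real class with $\kappa(L)>0$. If $\varphi(L)$ is nef on $X_N$,
then $L$ is strictly nef on $X_n$, i.e.\ $L\cdot C>0$ for each curve
$C\subset X_n$.
\end{theorem}

\begin{proof}
Choose $z_1,\ldots,z_j$ so that $p_1,\ldots,p_n,z_1,\ldots,z_j$ are
independent. Let $\pi:Y\to Y_n$ be the minimal resolution of the collection
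$\{\nu_{z_i,q_i}\}$. Denote by $E_{i,1},\ldots,E_{i,q_i}$ the total transforms
of the divisors born over $z_i$; the last one is irreducible and corresponds
to $\nu_{z_i,q_i}$. Regard $M=\varphi(L)$ as a class on $Y$:
$$
M=\pi^*(L+aK_{Y_n})-\sum_{i,k}\frac a{q_i}\,E_{i,k}\,.
$$

The class $M$ is nef on $Y$. Indeed, let $B\subset Y$ be an irreducible curve.
If $B^2\ge0$, then $M\cdot B\ge0$ by the Hodge index theorem. If $B$ is the
strict transform $D'$ of $D$, then $M\cdot B=-\kappa(M)=0$. If $B$ is disjoint
from $D'$, its class lies in the kernel of $\Pic Y\to\Pic D'$. This kernel is
generated by the differences $E_{i,k}-E_{i,k+1}$, so $M\cdot B=0$. In the
remaining case $B^2<0$ and $B\cdot D'>0$, so $B$ is a $(-1)$-curve. It deforms
to $X_N$, and $M\cdot B\ge0$ by the hypothesis.

Let $C\ne0$ be an effective class on $X_n$ and put $a'=\kappa(C)/\sigma$. By
Theorem~\ref{main} there is an effective divisor $Z$ of class $C$ on $Y_n$
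such that the curve $E_{i,q_i}$ occurs in $\pi^*Z$ with a coefficient greater
than $(q_i+1)\,a'$. Since $M$ is nef and $M\cdot E_{i,q_i}=a/q_i>0$,
$$
L\cdot C+\sigma aa'\ =\ M\cdot\pi^*Z\ >\ \sum_{i=1}^j(q_i+1)\,a'\cdot\frac a{q_i}
\ =\ \sigma aa'\,.
$$
Hence $L\cdot C>0$.
\end{proof}

\section{Poincar\'e series for twelve points}

Let $n=12$. For a non-zero integral class $L=(d;m_1,\ldots,m_{12})$ with
$\kappa=\kappa(L)\ge0$, put
$$
\alpha=\Big\lceil\frac{\kappa+1}2\Big\rceil,\quad
\beta=\Big\lfloor\frac{\kappa+1}2\Big\rfloor,\quad
L^\sharp=(d-3\alpha;\ m_1-\alpha,\ldots,m_{12}-\alpha,\ \beta)\,.
$$
Then $\kappa(L^\sharp)=-1$ if $\kappa$ is odd and $\kappa(L^\sharp)=-3$ if
$\kappa$ is even. In particular, $L\mapsto L^\sharp$ is a bijection between the
classes on $X_{12}$ with odd positive $\kappa$ and the classes on $X_{13}$ with
$\kappa=-1$ and positive last multiplicity. Its inverse is the restriction of
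the linear map
$$
\psi(d;m_1,\ldots,m_{12},b)=(d+3b;\ m_1+b,\ldots,m_{12}+b)\,.
$$
The restriction of $\psi$ to the hyperplane $\{\kappa=0\}$ is the inverse of
$\varphi$.

\begin{theorem}\label{exact}
One has $h(L)\le h^D(L^\sharp)$ and $\chi(L)=\chi(L^\sharp)$. Moreover:
\begin{enumerate}
\item if $L^\sharp$ is nef, then $h(L)=\chi(L)$;
\item if $L^\sharp$ is an exceptional class, then the system $|L|$ on $X_{12}$
consists of one reduced irreducible curve, of self-intersection $2\beta-1$ and
of arithmetic genus $2\beta$, and the coefficient $p(L)$ of the Poincar\'e
series $P_{12}$ is equal to~$1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $M=(d;m_1,\ldots,m_{12},\kappa+1)$. By (\ref{intro}), $h(L)\le h^D(M)$. On
$Y_{13}$ one has $D^2=-4$, and so
$$
(M-iD)\cdot D=4i-2\kappa-1<0\qquad\mbox{for }\ 0\le i<\alpha\,.
$$
Since $M-\alpha D=L^\sharp$, this gives $h^D(M)=h^D(L^\sharp)$. For any class
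$B$ one has $\chi(B-D)=\chi(B)-B\cdot D$. Therefore
$$
\chi(L^\sharp)=\chi(M)+\alpha(2\kappa+3-2\alpha)
=\chi(M)+\frac{(\kappa+1)(\kappa+2)}2=\chi(L)\,,
$$
where the second equality holds both for $\kappa=2\alpha-1$ and for
$\kappa=2\alpha-2$. If $L^\sharp$ is nef or exceptional, then $d\ge0$ and
$h^D(L^\sharp)=\chi(L^\sharp)$ by the facts I and III. Hence $h(L)=\chi(L)$.
This proves the first statement, and it gives $h(L)=1$ in the second one.

Let $L^\sharp$ be exceptional. Then $\kappa=2\beta-1$ and $\alpha=\beta$.
Suppose that $L=L_1+L_2$ with non-zero effective classes $L_1$, $L_2$. By
(\ref{intro}) the classes $L_k-(\kappa(L_k)+1)E_{13}$, $k=1,2$, are effective
on $Y_{13}$. So is their sum $M-E_{13}$. As above, each divisor of this class
contains $\alpha D$, so that $L^\sharp-E_{13}$ is effective. This is
impossible, because the only divisor of class $L^\sharp$ is an irreducible
curve different from $E_{13}$.

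Thus the curve in $|L|$ is reduced and irreducible. It is none of the $E_i$,
since $\kappa>0$. Consequently $h(L-E_i)=0$ for all $i$, and $p(L)=1$ by
Proposition~\ref{coef}. Finally, $\chi(L)=1$ gives $L^2=\kappa=2\beta-1$, and
the genus follows by adjunction.
\end{proof}

\begin{examples}
The exceptional classes
$$
(1;1,0^{11},1),\quad (3;1^6,0^6,2),\quad (6;2^7,0^5,3),\quad (6;1^{12},5)
$$
give, respectively, the irreducible curves
$$
(4;2,1^{11}),\quad (9;3^6,2^6),\quad (15;5^7,3^5),\quad (21;6^{12})
$$
on $X_{12}$. They belong to different orbits of $W_{12}$, since the values of
$\kappa$ are $1$, $3$, $5$, $9$, although they come from a single orbit of
$W_{13}$.
\end{examples}

The last multiplicity of an exceptional class on $X_{13}$ can be arbitrarily
large. So Theorem~\ref{exact} gives infinitely many Cremona orbits in the
support of $P_{12}$. Let us describe where they accumulate.

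The hyperplane $\{\kappa=0\}\subset\Pic X_{13}\otimes\R$ has signature
$(1,12)$. The group $W_{13}$ preserves a lattice in it and acts discretely on
the corresponding hyperbolic space $\mathbb H^{12}$. Let
$\Lambda\subset\partial\mathbb H^{12}$ be its limit set. The isometry $\psi$
identifies $\partial\mathbb H^{12}$ with the $11$-dimensional sphere of the
rays of self-intersection zero and of positive degree in
$\Pic X_{12}\otimes\R$. Put
$$
\Lambda^+=\psi(\Lambda)\cap\{\kappa>0\}\,.
$$

\begin{theorem}\label{fractal}
Each ray of $\Lambda^+$ is strictly nef on $X_{12}$ and is a limit of rays
through points of the support of the Poincar\'e series $P_{12}$. The Hausdorff
dimension of $\Lambda^+$ is greater than $8$.
\end{theorem}

\begin{proof}
The subgroup $W_{10}\subset W_{13}$ acting on the first ten points is the
hyperbolic Coxeter group $E_{10}$. It acts with finite covolume on a totally
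geodesic subspace $\mathbb H^9$. Its limit set is the sphere
$S=\partial\mathbb H^9$, which contains the ray of the nef class
$f=(3;1^9,0^4)$. Since a non-elementary discrete group acts minimally on its
limit set, $\Lambda$ is the closure of the $W_{13}$-orbit of this ray. Hence
all the rays of $\Lambda$ are nef on $X_{13}$. By Theorem~\ref{nef}, the rays
of $\Lambda^+$ are strictly nef on $X_{12}$.

The infinitely many exceptional classes $E$ which involve only the first nine
points satisfy $E^2=-1$ and $E\cdot f=1$. So their rays converge to the ray of
$f$. The set of the accumulation points of the rays of exceptional classes is
closed and $W_{13}$-invariant, and thus it contains $\Lambda$. Let $L$ span a
ray of $\Lambda^+$, and let $M_k$ be exceptional classes whose rays converge
to the ray of $\varphi(L)$. The last multiplicity of $\varphi(L)$ is
$\kappa(L)/2>0$, so that of $M_k$ is positive for large $k$. By
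Theorem~\ref{exact} the classes $\psi(M_k)$ lie in the support of $P_{12}$.
Their rays converge to the ray of $L$.

For the dimension we use two facts on discrete groups of hyperbolic
isometries. If a subgroup is of divergence type and its limit set is strictly
smaller than that of the group, then its critical exponent is strictly smaller
too (\cite[Proposition 2]{DOP}). The critical exponent of a non-elementary
group is the Hausdorff dimension of its conical limit set (\cite{BJ},
\cite{Paulin}). The lattice $W_{10}$ is of divergence type with exponent $8$.
Its limit set $S$ differs from $\Lambda$, since it is not invariant under the
permutations of the thirteen points. Therefore $\Lambda$ has dimension greater
than $8$.

Each ray of $\Lambda$ has at least one positive multiplicity. So $\Lambda$ is
covered by thirteen permuted copies of its part where the last multiplicity is
positive. The image of this part under $\psi$ is $\Lambda^+$. Thus $\Lambda^+$
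and $\Lambda$ have the same dimension.
\end{proof}

\begin{remarks}
{\bf 1.} If $n\ge 12$ and $n-9$ is not a power of $2$, one can take all the
$q_i$ in (\ref{egypt}) equal. Then Theorem~\ref{nef} gives rays of
self-intersection zero which involve all the $n$ points. Start from a ray of
$S$, regarded on $X_N$. Apply the de Jonqui\`eres transformation whose centre
is the first point and whose simple base points are the last $N-n$ points,
together with the eleventh one if $N-n$ is odd. The resulting nef class has
equal positive multiplicities at the last $N-n$ points. So it is of the form
$\varphi(L)$ with $\kappa(L)>0$.

\noindent{\bf 2.} The condition of Theorem~\ref{nef} is not necessary. The
Nagata class $L=(\sqrt{12};1^{12})$ is nef by \cite{OAI}, whereas
$\varphi(L)\cdot(6;1^{12},5)=45\sqrt3-78<0$. Thus Theorem~\ref{fractal} does
not contain Nagata's inequality for twelve points, and the nef cone of
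$X_{12}$ is strictly larger than the part described here.
\end{remarks}

\end{document}
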